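# A short proof of Crites's finiteness theorem for pattern-avoiding affine permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crites proved that, for each $n\ge2$, only finitely many affine permutations of period $n$ avoid a pattern $p$ if and only if $p$ avoids $321$. We give a self-contained proof of about a page. The idea is to draw two increasing curves through the plot of $p$ and to number the points in finitely many orbits of the map that passes horizontally from one curve to the other. A separate refinement replaces Crites's bound, which can be superexponential in the length of $p$, by a sharp linear one.

## 1. Introduction

An *affine permutation* of period $n$ is a bijection $\omega:\mathbb Z\to\mathbb Z$ such that

$$\omega(i+n)=\omega(i)+n\quad\text{for all }i,\qquad\qquad \omega(1)+\dots+\omega(n)=\binom{n+1}{2}.$$

These form the group $\widetilde S_n$. Each is determined by its *window* $[\omega(1),\dots,\omega(n)]$. We say that $\omega$ *contains* $p=p_1\cdots p_m\in S_m$ if there are integers $z_1<\dots<z_m$ such that $\omega(z_1),\dots,\omega(z_m)$ are in the same relative order as $p_1,\dots,p_m$. Otherwise $\omega$ *avoids* $p$.

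**Theorem 1** (Crites [5]). *Let $p\in S_m$ and $n\ge2$. Only finitely many $\omega\in\widetilde S_n$ avoid $p$ if and only if $p$ avoids $321$.*

### Previous work

The hard direction is finiteness. Crites treats decomposable patterns by induction. He embeds an indecomposable pattern in two residue classes of $\omega$ by an iterative placement algorithm, which must reserve enough space at each stage for all later stages. Shi's formula for the Coxeter length $\ell$ then gives

$$\ell(\omega)\le (m^{L+1}+2)\binom n2$$

for every $\omega$ avoiding $p$, where $L$ is the number of left-to-right maxima of $p$. The theorem is quoted in later work such as [7, 8, 9]. I know of no other published proof.

A second proof could be assembled from Waton's observation that every $321$-avoiding permutation can be drawn on two parallel lines ([10]; see [1, §2]). On that route one constructs a staircase gridding of $p$, embeds it in the lines cell by cell, and then scales and rounds the drawing to integers. Closely related universal $321$-avoiding permutations were obtained by an induction with several cases in [2], and from staircase decompositions in [6, §3.3].

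### What is new

The main contribution is the proof in Section 2. It finds the integer positions of all entries of $p$ at once. It needs no induction, decomposition into blocks or cells, spacing estimates, rounding, or Coxeter theory, and it uses no outside result. Its one lemma is an integer form of Waton's observation, so the novelty there is the argument rather than the qualitative statement.

The use of two residue classes, and the infinite family in the easy direction, are taken from Crites. Splitting a $321$-avoiding permutation along the diagonal is standard. The numbering of orbits is a discrete version of the classical fact that an increasing homeomorphism of the line without fixed points is conjugate to a translation. It is similar in spirit to the theorem that proper interval graphs are unit interval graphs (see [4]).

Section 3, which is not needed for Theorem 1, gives the following sharp bound. To my knowledge it is new.

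**Theorem 2.** *Let $m\ge3$ and $n\ge2$, and let $p\in S_m$ avoid $321$. If $\omega\in\widetilde S_n$ avoids $p$, then*

$$\omega(a)-\omega(b)\le (m-2)n-1\qquad\text{for all integers }a<b,$$

*and consequently $\ell(\omega)\le(m-2)\binom n2$. For every such $m$ and $n$, the displayed bound is attained with $p=m\,1\,2\cdots(m-1)$.*

## 2. Proof of Theorem 1

Call the point $(i,p_i)$ *upper* if $p_i>i$, and *lower* otherwise. Put $e_i=1$ for upper points and $e_i=0$ for lower points.

**Lemma.** *Let $p\in S_m$ avoid $321$, and let $d\ge m$ be an integer. There are integers $x_1<\dots<x_m$ such that the numbers $y_i=x_i+de_i$ are in the same relative order as the $p_i$.*

*Proof.* Suppose $i<j$ and $p_i>p_j$. Since $p$ avoids $321$, the entry $p_i$ exceeds all $i-1$ earlier entries as well as $p_j$, so $p_i>i$. Symmetrically, $p_j<j$. Hence the upper points form an increasing sequence, and so do the lower points.

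Join consecutive upper points by segments, and extend at both ends with slope $1$. Do the same for the lower points. This gives the graphs of increasing bijections $u,v:\mathbb R\to\mathbb R$, through the upper and lower points respectively, with $u(t)\ge t+1$ and $v(t)\le t$. (If there are no upper points, take $u(t)=t+1$.) Thus

$$f=v^{-1}\circ u$$

is an increasing bijection with $f(t)\ge t+1$.

Each orbit $\{f^k(t):k\in\mathbb Z\}$ runs from $-\infty$ to $+\infty$ in steps of length at least $1$. It meets each interval $[s,f(s))$ exactly once. Indeed, if $t$ is its first point with $t\ge s$, then $f^{-1}(t)<s\le t$, and so $t<f(s)\le f(t)$.

There are infinitely many orbits and $d\ge m$, so we can choose exactly $d$ orbits whose union contains $1,\dots,m$. List this union as

$$\cdots<t_{-1}<t_0<t_1<\cdots.$$

The interval $[t_k,f(t_k))$ contains exactly $d$ listed points, and $f(t_k)$ is listed. Therefore $f(t_k)=t_{k+d}$, that is,

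$$u(t_k)=v(t_{k+d})\qquad\text{for all }k.$$

Define $x_i$ by $t_{x_i}=i$. Then $x_1<\dots<x_m$, and $p_i=v(t_{y_i})$ for upper and lower points alike. Since $k\mapsto v(t_k)$ is strictly increasing, the lemma follows. ∎

*Proof of Theorem 1.* Let $p$ avoid $321$. Suppose that two entries in the window of $\omega$ differ by at least $mn$, say

$$\omega(a)-\omega(b)=dn+r,\qquad 1\le a,b\le n,\quad d\ge m,\quad 0\le r<n.$$

Take $x_i$ and $y_i$ from the lemma, and put

$$z_i=\begin{cases}a+nx_i&\text{if }e_i=1,\\ b+nx_i&\text{if }e_i=0.\end{cases}\qquad\text{Then}\qquad \omega(z_i)=\omega(b)+ny_i+re_i. \tag{1}$$

Since $|a-b|<n$, the $z_i$ increase. Since $0\le r<n$, the values $\omega(z_i)$ are in the same relative order as the $y_i$. So $\omega$ contains $p$.

Thus the window entries of any $\omega$ avoiding $p$ differ pairwise by less than $mn$. Their mean is $(n+1)/2$, so there are only finitely many possible windows.

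Conversely, let $p$ contain $321$. For $k\ge0$ define

$$\omega_k(i)=\begin{cases}i-k+kn&\text{if }n\mid i,\\ i-k&\text{otherwise.}\end{cases}$$

This map shifts the multiples of $n$ by $kn$ and then subtracts $k$ from everything. It is therefore a bijection with the required periodicity and window sum. The $\omega_k$ are distinct, because $n\ge2$ gives $\omega_k(1)=1-k$. Each is a union of two increasing subsequences, so it avoids $321$ and hence avoids $p$. ∎

**Example.** Take $p=2413$ and $d=4$. The curve $u$ passes through $(1,2)$ and $(2,4)$, and $v$ passes through $(3,1)$ and $(4,3)$. The union of the orbits of $1,2,3,4$, listed from $t_0=1$, begins

$$1,\ \tfrac32,\ 2,\ 3,\ \tfrac72,\ 4,\ 5,\ 6,\ \dots,$$

and $f$ moves each point four places along this list. So $x=(0,2,3,5)$ and $y=(4,6,3,5)$, which has pattern $2413$.

## 3. The sharp bound

When $a<b$ and $r>0$, formula (1) turns a tie between an upper and a lower point into an inversion. We create two such ties, each of which saves one orbit.

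*Proof of Theorem 2.* **The inequality.** We prove the following for $m\ge2$, by induction on $m$:

> If $a<b$ and $\omega(a)-\omega(b)\ge(m-2)n$, then $\omega$ contains every $321$-avoiding $p\in S_m$.

The hypothesis gives $\omega(a)>\omega(b)$, so $a\not\equiv b$ and hence $\omega(a)\not\equiv\omega(b)\pmod n$. Replacing $b$ by $b-n$ increases $\omega(a)-\omega(b)$. We may therefore assume that

$$a<b<a+n,\qquad \omega(a)-\omega(b)=dn+r,\qquad d\ge m-2,\qquad 0<r<n.$$

For $m=2$, the positions $a,b$ give $21$, and the positions $a,a+n$ give $12$. Now let $m\ge3$. If $p_1=1$ or $p_m=m$, delete that entry, apply the induction hypothesis, and restore the entry far to the left or right. This is possible because $\omega(i)\to\pm\infty$ as $i\to\pm\infty$.

Otherwise, define $j>1$ and $h<m$ by $p_j=1$ and $p_h=p_m+1$. The pairs of positions $(j-1,j)$ and $(h,m)$ are inversions of $p$. So points $j-1$ and $h$ are upper, while points $j$ and $m$ are the first and last lower points.

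Move point $j$ one unit left and point $m$ one unit up. They become $(j-1,1)$ and $(m,p_m+1)$, or the single point $(m-1,2)$ if $j=m$. The lower points still form a strictly increasing sequence on or below the diagonal. Write $(s_i,q_i)$ for the $i$th point after these moves. The $s_i$ increase, except for the single tie $s_{j-1}=s_j$. The $q_i$ are ordered as the $p_i$, except for the single tie $q_h=q_m$.

Construct $u,v,f$ from these points as in the lemma. There are $m-1$ distinct numbers $s_i$. Two of these distinct numbers share an orbit, because $q_h=q_m$ says that $s_m=f(s_h)>s_h$. So the $s_i$ lie in at most $m-2\le d$ orbits.

Choose exactly $d$ orbits containing them, and list their union as $(t_k)$. Define $x_i$ by $t_{x_i}=s_i$, and put $y_i=x_i+de_i$. As before, $q_i=v(t_{y_i})$. Thus the $x_i$ are ordered as the $s_i$, and the $y_i$ as the $q_i$.

Define $z_i$ by (1). Strict inequalities among the $x_i$ pass to the $z_i$, and those among the $y_i$ pass to the $\omega(z_i)$. The two ties are broken correctly:

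$$z_j-z_{j-1}=b-a>0,\qquad \omega(z_h)-\omega(z_m)=r>0.$$

So $\omega$ contains $p$.

**The length.** The length $\ell(\omega)$ equals the number of pairs $a<b$ with $\omega(a)>\omega(b)$, counted up to simultaneous translation by $n$ [3, Proposition 8.3.1]. Each such pair involves two different residue classes, and $a$ lies in the class on which $\omega(i)-i$ is larger.

For two given classes we may therefore fix $a$. The possible differences $\omega(a)-\omega(b)$ are then distinct, congruent modulo $n$, and strictly between $0$ and $(m-2)n$. There are at most $m-2$ of them, so $\ell(\omega)\le(m-2)\binom n2$.

**Sharpness.** Put $k=m-3$, and let $\omega$ have the decreasing window

$$[\,n-k+kn,\ \ n-1-k,\ \dots,\ 1-k\,].$$

These $n$ entries are distinct modulo $n$ and sum to $\binom{n+1}2$, so $\omega\in\widetilde S_n$. Also $\omega(1)-\omega(n)=(m-2)n-1$.

Cut $\omega$ into the translates of its window. Every entry is smaller than all entries lying $m-2$ or more windows to its right. Hence the smaller entries to the right of a given entry lie in at most $m-2$ windows. Each window is decreasing, so these entries contain no increasing subsequence of length $m-1$. Thus $\omega$ avoids the $321$-avoiding pattern $m\,1\,2\cdots(m-1)$. ∎

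For $p=3412$, Crites's general bound is $\ell(\omega)\le66\binom n2$, and he remarks that it can be improved to $3\binom n2$ for this pattern. Theorem 2 gives $2\binom n2$.
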